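\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{The Exact Threshold for Shotgun Assembly of Random Jigsaw Puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the edges of an $n\times n$ grid at random with $q$ colors and cut the grid into $n^2$ pieces, one for each vertex. Bordenave, Feige and Mossel, and independently Nenadov, Pfister and Steger, showed that the pieces determine the puzzle with high probability if $q\ge n^{1+\eps}$. The threshold is now known to be linear in $n$. Balister, Bollob\'as and Narayanan conjectured that it is asymptotic to $n/\sqrt e$, and Martinsson that it is asymptotic to $2n/\sqrt e$ when pieces may be rotated. We prove both conjectures. Without rotations we locate the threshold to within a single color. There is an explicit $q_c=n/\sqrt e+(0.790\ldots)\log n-0.43\ldots$ such that, for every $\eps>0$, with high probability the pieces determine the coloring if $q\ge q_c+\eps$ and do not if $2\le q\le q_c-\eps$.
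\end{abstract}

\section{Introduction}

Mossel and Ross \cite{MR} asked how many different cut shapes a random jigsaw puzzle needs in order to have only one solution. We work with the formulation of Bordenave, Feige and Mossel \cite{BFM}, in which shapes are represented by colors.

Write $N=n^2$. Each vertex $v$ of the grid $[n]^2$ has four edges, denoted $d(v)$ for $d\in\{\leftarrow,\rightarrow,\downarrow,\uparrow\}$. There are $2n(n-1)$ \emph{interior} edges, and $4n$ \emph{boundary} edges which leave the grid. A \emph{puzzle} is a coloring $\sigma$ of these edges by $[q]$, and a random puzzle is a uniformly chosen one. The \emph{piece} $v$ shows the four colors $\sigma(d(v))$, each with its direction, and the \emph{deck} is the multiset of these quadruples. An \emph{assembly} is a bijection $f:[n]^2\to[n]^2$, where $f(x)$ is the piece put at \emph{location} $x$. It is \emph{feasible} if pieces at adjacent locations show the same color on their common edge. In that case it displays a puzzle $\sigma_f$ with the same deck as $\sigma$. We say that $\sigma$ has \emph{unique edge assembly} if $\sigma_f=\sigma$ for every feasible $f$, and \emph{unique vertex assembly} if only the identity is feasible.\footnote{As in \cite{BBN}, the equality $\sigma_f=\sigma$ includes the boundary edges, which \cite{BFM} disregards. For $q\ge n/2$ the two conventions agree with high probability. Indeed, if $\sigma_f$ differs from $\sigma$ only on boundary edges, then some boundary piece $y$ matches all the interior edges of another boundary piece $x$. The expected number of such pairs is $O(n^2q^{-3}+nq^{-2})$.}

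It was shown in \cite{MR} that with high probability the assembly is unique for $q\gg n^2$, and that the edge assembly is not unique for $q=o(n^{2/3})$. The upper bound was lowered to $n^{1+\eps}$ in \cite{BFM} and, independently, by Nenadov, Pfister and Steger \cite{NPS}. The best bounds to date are the following, each holding with high probability.
\begin{itemize}
\item Balister, Bollob\'as and Narayanan \cite{BBN} proved that edge assembly is unique for $q\ge10^{40}n$ and is not unique for $2\le q\le n/\sqrt e$. They remarked that their method should reach $(1+\eps)n$ but no further, and conjectured uniqueness for $q\ge(e^{-1/2}+\eps)n$.
\item Martinsson \cite{Mar} studied the model in which pieces may be rotated. He proved that edge assembly is unique for $q\ge(2+\eps)n$ and is not unique for $2\le q\le 2n/\sqrt e$. He conjectured a sharp threshold at $2n/\sqrt e+o(n)$, and suggested that the transition might even take place between two consecutive values of $q$.
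\end{itemize}
The location of the threshold is listed as open in the recent paper \cite{GGJ}. Here we determine it. Let $\rho$ be the law of the difference of two independent Poisson variables of mean $\sqrt e$, let $h=-\sum_k\rho(k)\log\rho(k)\approx2.014$ be its entropy, and put
\[
q_c=\frac n{\sqrt e}+\Big(\frac1{\sqrt e}+\frac1{2e}\Big)\log n+\frac{\log(2\pi)+\frac32-\sqrt e-2h}{2e}.
\]

\begin{theorem}\label{thm:main}
Fix $\eps>0$. If $q\ge q_c+\eps$, then with high probability a random puzzle has unique edge assembly. If $2\le q\le q_c-\eps$, then with high probability it does not.
\end{theorem}

This proves the conjecture of \cite{BBN} and leaves at most one value of $q$ undecided for each $n$. Since $q_c$ is equidistributed modulo $1$, for a set of $n$ of density one the probability of uniqueness passes from $o(1)$ to $1-o(1)$ when a single color is added. The theorem also settles the question of unique vertex assembly, which is the form of the result in \cite{BFM}.

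\begin{theorem}\label{thm:vertex}
Fix $\eps>0$. The probability of unique vertex assembly is $\exp(-n^4/(2q^4))+o(1)$ if $q\ge q_c+\eps$, and is $o(1)$ if $q\le q_c-\eps$.
\end{theorem}

Martinsson's conjectured threshold for pieces that may be rotated is established in Theorem~\ref{thm:rot}. Our results concern uniqueness only. Unlike \cite{BFM}, we give no efficient algorithm for finding the assembly.

Throughout, ``with high probability'' refers to $n\to\infty$, logarithms are natural, and $C$ is an absolute constant that may change from line to line. We often use
\begin{equation}\label{eq:binom}
\binom Kk\le e^x(K/x)^k\qquad(x>0).
\end{equation}
When $x\le K$, the same bound holds for $\binom K{\le k}=\sum_{j\le k}\binom Kj$.

The proofs in \cite{BFM,BBN,Mar} examine small windows of an assembly. For $q<n$ one expects many feasible windows unrelated to the puzzle, so we take a union bound over complete assemblies instead. The obstacle is that each cycle in the constraint graph of an assembly makes it $q$ times more likely to be feasible. The principle that overcomes this is that, when pieces are placed one at a time, a piece which closes a cycle is determined by the earlier ones. We apply it with several different orders of placement.

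The constraint graph comes from \cite{BFM}. From \cite{Mar} we take the factor $q$ per cycle, the use of contours, the removal of single-piece holes, and the observation that a second solution may be assumed typical. Our lower bound refines the count of decks in \cite{Mar,BBN}.

Section~\ref{sec:graph} introduces the constraint graph and reduces the theorems to three propositions. Sections~\ref{sec:few} and~\ref{sec:many} prove the first two, which already give the conjecture of \cite{BBN}. Section~\ref{sec:decks} contains the lower bound, and Sections~\ref{sec:switch} and~\ref{sec:cycle} the matching upper bound. Section~\ref{sec:var} treats rotations.

\section{The Constraint Graph}\label{sec:graph}

\begin{definition}
The \emph{constraint graph} $G(f)$ has two nodes for each grid edge, called an \emph{old} edge and a \emph{new} edge. For each location $x$ and direction $d$, a \emph{link at $x$} joins the new edge $d(x)$ to the old edge $d(f(x))$. Links with $d\in\{\leftarrow,\downarrow\}$ are \emph{main} links and are directed from old to new. The other links are directed from new to old.
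\end{definition}

An interior edge has one incoming and one outgoing link, and a boundary edge has a single link. So $G(f)$ consists of directed cycles and of $4n$ directed paths, each running from a \emph{source} to a \emph{sink}. Each component is either horizontal or vertical. Its \emph{length} is its number of main links. For a cycle this is also its number of new edges. Let $Z=Z(f)$ be the number of cycles. The assembly is feasible exactly when $\sigma$ is constant on the old edges of every component, so
\begin{equation}\label{eq:feas}
\PP(f\text{ is feasible})=q^{Z+4n-2n(n+1)}=q^{Z-2n(n-1)}.
\end{equation}

A cycle of length one is a \emph{bond}. It consists of two pieces that are joined just as in the original puzzle. An interior edge that is not in a bond is \emph{broken}. There are equally many broken old edges and broken new edges, say $B$ of each, and $B=0$ only for the identity. If $Z'$ is the number of cycles other than bonds, then $Z'\le B/2$ and \eqref{eq:feas} equals $q^{Z'-B}$. The bonds connect the pieces into \emph{blocks}. Each block is moved by a translation, so every broken edge joins two different blocks.

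Call $f$ \emph{reduced} if no piece without bonds has all four of its original neighbors in one block.

\begin{lemma}\label{lem:reduced}
If $f$ is feasible, then $\sigma_f=\sigma_{f'}$ for some reduced feasible $f'$.
\end{lemma}
\begin{proof}
Suppose that a piece $v$ violates the definition. Its four neighbors surround a location holding a piece $u\ne v$, which has no bonds and has the same colors as $v$. Exchanging $u$ and $v$ preserves $\sigma_f$ and decreases $B$. We repeat this as long as possible.
\end{proof}

Given an order on the locations, a \emph{back edge} of $x$ is a new edge joining $x$ to an earlier location. A cycle is \emph{closed at} the last location at which it has a link.

\begin{lemma}\label{lem:close}
Suppose that $x$ has at most one horizontal and at most one vertical back edge. Every cycle closed at $x$ contains exactly one back edge of $x$. That edge and the values of $f$ before $x$ determine $f(x)$.
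\end{lemma}
\begin{proof}
A link of the cycle at $x$ is attached to a new edge whose other endpoint also carries a link of the cycle. This is therefore a back edge, and there is only one of the right orientation. Follow the links at earlier locations from it. The path ends at an old edge whose missing link belongs to the piece $f(x)$.
\end{proof}

We can now state the three main estimates. Put $\delta=1/2000$.

\begin{proposition}\label{prop:few}
There is $\gamma>0$ such that, for $q\ge n/2$, with high probability no reduced assembly with $1\le B\le\gamma N$ is feasible.
\end{proposition}

\begin{proposition}\label{prop:many}
Let $n/\sqrt e\le q\le10^{40}n$. With high probability every feasible assembly with $B>\gamma N$ has $Z\le n^{2-\delta}$. If $q\ge n/\sqrt e+n^{1-\delta}$, then with high probability there is no feasible assembly with $B>\gamma N$.
\end{proposition}

We call $q$ \emph{critical} if $n/\sqrt e\le q\le n/\sqrt e+n^{1-\delta}$. Let $\mu=N/q$ and
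\[
\Phi(q)=\log N!-2n(n-1)\log q+q\log(2\pi e\mu)-2qh .
\]

\begin{proposition}\label{prop:crit}
For critical $q$ there is a set of \emph{typical} puzzles, of probability $1-o(1)$, such that:
\begin{enumerate}[(a)]
\item the probability that $\sigma$ is typical and has unique edge assembly is at most $e^{-\Phi(q)+o(n)}$;
\item the probability that $\sigma$ is typical and has a feasible $f$, with $Z(f)\le n^{2-\delta}$ and $\sigma_f$ typical, is at most $e^{\Phi(q)+o(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ranges $q\le n/\sqrt e$ and $q\ge10^{40}n$ are covered by \cite{BBN}. For $n/\sqrt e+n^{1-\delta}\le q\le10^{40}n$, the result follows from Lemma~\ref{lem:reduced} and Propositions~\ref{prop:few} and~\ref{prop:many}.

Let $q$ be critical. For $s=O(\log n)$, Stirling's formula gives
\[
\frac1n\,\Phi\Big(\frac n{\sqrt e}+s\Big)=-2\sqrt e\,s+2\log n-1+\frac1{\sqrt e}\Big(\log n+\log(2\pi)+\frac32-2h\Big)+o(1).
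\]
Hence $\Phi(q_c)=o(n)$. Also $\Phi'(q)=-(2\sqrt e+o(1))n$ throughout the critical range. So $\Phi(q)\ge\eps n$ when $q\le q_c-\eps$, and Proposition~\ref{prop:crit}(a) gives the second assertion.

Now let $q\ge q_c+\eps$, so that $\Phi(q)\le-\eps n$. Consider the typical puzzles that share their deck with another puzzle, but with no other typical puzzle. They have distinct decks, so they are no more numerous than the atypical puzzles. Thus, with high probability, either the edge assembly is unique, or $\sigma$ is typical and $\sigma_f\ne\sigma$ is typical for some reduced feasible $f$. By Propositions~\ref{prop:few} and~\ref{prop:many} we may assume that $Z(f)\le n^{2-\delta}$. Proposition~\ref{prop:crit}(b) shows that this alternative has probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
Unique vertex assembly means unique edge assembly together with the absence of identical pieces. It therefore suffices to find the probability of the latter for $q\ge n/2$.

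Each pair of pieces is identical with probability $q^{-4}$. Call two pairs neighbors if they contain equal or adjacent vertices. By the Chen--Stein bound \cite{AGG}, the probability that no pair is identical differs from $\exp(-\binom N2q^{-4})$ by at most $b_1+b_2$. Here $b_1=O(N^3q^{-8})$ is the sum, over neighboring pairs, of the products of the two probabilities, and $b_2$ is the sum of the joint probabilities over distinct neighboring pairs. A joint probability is $q^{-8}$ if one of the four vertices is at distance at least $2$ from the other three. In the remaining $O(N^2)$ cases it is at most $q^{-5}$, because the second pair involves an edge that the first does not. So $b_1+b_2=o(1)$.
\end{proof}

\section{Assemblies with Few Broken Edges}\label{sec:few}

\begin{proof}[Proof of Proposition \ref{prop:few}]
We count reduced assemblies with a given $B\ge1$ by describing first the blocks and then their placement.

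\emph{The blocks.} Draw the unit segment dual to each broken old edge. The connected components of this drawing are the \emph{contours}. Since broken edges join different blocks, no point inside the square $[\frac12,n+\frac12]^2$ lies on exactly one segment. A contour that avoids the sides of this square and has at most five segments is therefore a unit square, which is impossible for reduced $f$. A contour that meets the sides has at least three segments, unless it just cuts off a corner piece. Let there be $c$ contours that avoid the sides, and $c'$ that meet them and have at least three segments. Then
\begin{equation}\label{eq:contours}
6c+3c'\le B .
\end{equation}
We choose a root in each contour and search along the segments. By \eqref{eq:binom}, the number of possible drawings is at most
\[
C^B\binom Nc\binom{4n}{c'}\le C^B(N/B)^c(n/B)^{c'}.
\]
The drawing determines the blocks. Their number $F$ is at most $B+1$.

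\emph{The order.} Among the first $\min(n,B+1)$ rows of locations, choose one containing at most $B/n$ broken new edges. Choose a column in the same way, and call the intersection the \emph{center}. There are at most $(B+1)^2$ possible centers. Order the locations by their $\ell_1$ distance from the center. Each location has one horizontal and one vertical back edge, except that one is missing on the chosen row and one on the chosen column.

The first location of a block is its \emph{leader}. All back edges of a leader are broken. So the chosen row and column each contain at most $1+B/n$ leaders, and the leaders have $2F-\beta$ back edges in total, where $\beta\le2+2B/n$.

The set of pieces placed at leaders can be specified in $C^B$ ways. Indeed, apart from the piece at the center, each of them is a boundary piece or is incident with a broken old edge. If $B\ge n$, this leaves at most $6B$ candidates, and the piece at the center has $N\le C^B$ possibilities. If $B<n$, the block of the center contains a whole row and a whole column, so it is not moved. Every boundary piece outside this block is at the end of a row or column containing a broken old edge, so there are at most $4B$ candidates.

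\emph{The placement.} We recover $f$ by going through the locations in order, choosing an unused block whenever we reach an uncovered location. Let $D$ be the number of leaders at which a cycle is closed. By Lemma~\ref{lem:close}, at such a leader it is enough to name one back edge. This gives at most $3^FF^{F-D}\le C^BB^{F-D}$ placements.

Every cycle other than a bond contains a broken back edge of the location where it is closed. Hence
\begin{equation}\label{eq:closings}
Z'\le2D+B-(2F-\beta).
\end{equation}
Thus $F-D\le(B-Z'+\beta)/2$, and we note that $B^{\beta/2}\le C^B$.

Put $R=n/\sqrt B\ge1$. For given $B,c,c',F,D,Z'$, the expected number of feasible assemblies is at most
\begin{equation}\label{eq:few}
C^B(N/B)^c(n/B)^{c'}B^{(B-Z')/2}n^{Z'-B}=C^BR^{-(B-Z'-2c)}(n/B)^{c'} .
\end{equation}
We have $n/B\le R$, and $B-Z'-2c-c'\ge B/6$ by \eqref{eq:contours} and $Z'\le B/2$. Summing over the other parameters gives at most $(C(B/N)^{1/12})^B$. The sum of this over $1\le B\le\gamma N$ is $o(1)$ if $\gamma$ is small.
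\end{proof}

\section{Assemblies with Many Broken Edges}\label{sec:many}

Determining a piece saves a factor of about $N\approx q^2$, which pays for two cycles. We look for an order in which many pieces close only one.

Split $[n]$ into intervals with lengths between $n^{1/5}$ and $2n^{1/5}$, and call the product of two intervals a \emph{box}. An edge belongs to a box if it has an endpoint there. A location $x$ is \emph{generic} for $f$ if:
\begin{enumerate}[(i)]
\item its four neighbors are in its box;
\item for each new edge $e$ at $x$, the component of $e$ contains no other new edge of that box;
\item no other box has a new edge in each of these four components.
\end{enumerate}
We say that $f$ is \emph{spread} if at most $n^{1.9}$ locations are not generic.

\begin{lemma}\label{lem:spread}
If $q\ge n/2$, then with high probability $f^{-1}$ is spread for every feasible $f$.
\end{lemma}
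\begin{proof}
Condition (i) fails for $O(n^{1.8})$ vertices. For any other vertex $v$, the probability that a color at $v$ is repeated in its box is $O(n^{2/5}/q)$. The probability that $v$ has four distinct colors which all appear in some other box is $O(n^{8/5}(n^{2/5}/q)^4)$. By Markov's inequality, with high probability at most $n^{1.9}$ vertices have one of these defects. For feasible $f$, components are monochromatic, and $G(f^{-1})$ is $G(f)$ with old and new interchanged. So all other vertices are generic for $f^{-1}$.
\end{proof}

A \emph{scan} lists the boxes in any order, and lists each box row by row, starting from the same one of the four corners in every box. There are at most $\exp(n^{1.7})$ scans. In a scan, a generic location has one horizontal and one vertical back edge. Call a location \emph{mixed} if some but not all of its edges are in bonds, and let $Y$ be the number of mixed locations.

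\begin{lemma}\label{lem:scan}
For every spread $f$ there is a scan in which exactly one cycle is closed at each of at least $(Y+Z')/60-Cn^{1.9}$ generic locations.
\end{lemma}
\begin{proof}
Choose the scan at random. For a cycle $\Gamma$, let $b(\Gamma)$ be the set of boxes in which it has a link. Let $x$ be a generic location in a box $Q$. Call an edge at $x$ \emph{final} if it lies on a cycle $\Gamma$ and $Q$ is the last box of $b(\Gamma)$. By (i) and (ii), the cycles closed at $x$ correspond to its final back edges.

Let $A_x$ be the event that some but not all of the edges at $x$ are final. It depends only on the order of the boxes. On $A_x$, at least two of the four starting corners give $x$ exactly one final back edge.

An edge at $x$ in a bond is always final. Any other cycle at $x$ has $|b(\Gamma)|\ge2$ by (ii). So $\PP(A_x)\ge1/2$ if $x$ is mixed.

Suppose instead that $x$ has no bonds and lies on a cycle. Let $m\ge2$ be the least value of $|b(\Gamma)|$ among the cycles at $x$. Some edge is final with probability at least $1/m$. All four can be final only if all lie on cycles, and this then has probability $1/|U|$, where $U$ is the union of the four sets $b(\Gamma)$. By (iii), $3(|U|-1)\ge4(m-1)$, so $|U|\ge7m/6$. Therefore $\PP(A_x)\ge1/(7m)$.

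In both cases, $\PP(A_x)\ge1/(14\ell)$ whenever $x$ lies on a cycle of length $\ell\ge2$. Such a cycle has $2\ell$ links, and $x$ has four. Summing over generic $x$ gives
\[
\sum_x\PP(A_x)\ge\max(Y/2,\,Z'/28)-Cn^{1.9}.
\]
Half of this maximum is at least $(Y+Z')/60$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Inversion preserves $B$ and $Z$. By Lemma~\ref{lem:spread}, it suffices to sum \eqref{eq:feas} over spread $f$. For each such $f$ take the scan of Lemma~\ref{lem:scan}. Let $S$ consist of the non-generic locations and the locations at which no cycle is closed, and put $r=|S|$. Then
\begin{equation}\label{eq:Zr}
Z\le2(N-r)-(Y+Z')/60+Cn^{1.9}.
\end{equation}
Suppose that we know the scan, the sets $S$ and $f(S)$, and a final back edge of each location outside $S$. By Lemma~\ref{lem:close}, there are then at most $r!$ possibilities for $f$.

This information is cheap to specify. Let $O$ be the set of locations without bonds. Since the grid is connected, $O$ is determined by the mixed locations and their bonds. In the same way $f(O)$ is determined by the $Y$ mixed pieces and their bonds. The sets $S$ and $O$ differ in at most $T=Y+Z'+n^{1.9}$ locations, and likewise for $f(S)$ and $f(O)$. A final back edge need be named only at the at most $T$ locations outside $S$ that do not have four bonds. By \eqref{eq:binom} with $x=n^{1.999}$, the number of choices is at most
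\[
\exp(n^{1.7})\,C^T\binom N{\le T}^4\le n^{T/200}\exp(5n^{1.999}).
\]
Together with \eqref{eq:feas} and \eqref{eq:Zr}, this bounds the contribution of given $Y,Z',r$ by
\begin{equation}\label{eq:many}
\exp(6n^{1.999})\;n^{-(Y+Z')/100}\;r!\,q^{-2r}.
\end{equation}
Moreover,
\[
r!\,q^{-2r}\le3n\Big(\frac rN\Big)^r\Big(\frac N{eq^2}\Big)^r\le3n\,e^{-r(N-r)/N}\Big(\frac N{eq^2}\Big)^r,
\]
and $eq^2\ge N$. If $Y+Z'\ge\gamma N/4$, then \eqref{eq:many} is at most $e^{-N}$. Otherwise $|O|+Y\ge B/2>\gamma N/2$ gives $r\ge|O|-Z'\ge\gamma N/4$. By \eqref{eq:Zr}, the bound \eqref{eq:many} is then at most
\[
\exp\big(7n^{1.999}-\gamma Z/8\big)\,\big(N/(eq^2)\big)^{\gamma N/4}.
\]
This is at most $\exp(-n^{2-\delta}/C)$ if $Z>n^{2-\delta}$, and also if $q\ge n/\sqrt e+n^{1-\delta}$. There are only polynomially many values of the parameters.
\end{proof}

\section{Counting Decks}\label{sec:decks}

From here to the end of Section~\ref{sec:cycle}, $q$ is critical. Let $m^d_a$ be the number of pieces with color $a$ in direction $d$. The two \emph{imbalance} vectors $\Delta=m^{\leftarrow}-m^{\rightarrow}$ and $\Delta=m^{\downarrow}-m^{\uparrow}$ are determined by the deck. They are also the differences between the color counts of the boundary edges on opposite sides of the grid. From the series defining $\rho$,
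\begin{equation}\label{eq:rho}
C^{-1}e^{|k|/2}/|k|!\le\rho(k)\le Ce^{|k|/2}/|k|! .
\end{equation}

Let $\eta_n\to0$ sufficiently slowly. A puzzle is \emph{typical} if the following hold.
\begin{enumerate}[(T1)]
\item Any two distinct colors appear together on at most $\log n$ pieces. Each color appears on at most $\log n$ pieces that have a repeated color.
\item For each $d$, we have $\max_a|m^d_a-\mu|\le\sqrt n\log n$ and $\big|\sum_a(m^d_a-\mu)^2/\mu-q\big|\le n^{3/4}$.
\item Each color appears on at most $\log n$ boundary edges. Both imbalance vectors satisfy $|\sum_a\log\rho(\Delta_a)+qh|\le\eta_nn$.
\item There are at most $\log n$ pairs of identical pieces.
\end{enumerate}

\begin{lemma}
A random puzzle is typical with high probability.
\end{lemma}
\begin{proof}
In (T1), each piece has the given property with probability $O(1/N)$, and pieces of the same checkerboard parity are independent. So each count exceeds $\log n$ with probability $n^{-\omega(1)}$. The same tail bound gives the first part of (T3).

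The vector $m^d$ is multinomial. So (T2) follows from Chernoff's bound and from Chebyshev's inequality, as the sum has mean $q-1$ and variance at most $2q$.

Since $n/q\to\sqrt e$, any two coordinates of $\Delta$ converge to independent variables of law $\rho$, with bounded moments. Also $|\log\rho(k)|\le C(1+k^2)$ by \eqref{eq:rho}. Chebyshev's inequality gives the second part of (T3).

Finally, the expected number of pairs in (T4) is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}(a)]
Puzzles with unique edge assembly have distinct decks, so we count the decks of typical puzzles. By (T4), each such deck can be listed as a sequence of $N$ quadruples in at least $N!/n$ ways.

In a uniformly random sequence of quadruples, the four vectors $m^d$ are independent. By Stirling's formula, a vector $m$ satisfying (T2) has probability
\[
\frac{N!}{q^N\prod_am_a!}\le3n\prod_a(2\pi m_a)^{-1/2}\exp\Big(-\sum_am_a\log\frac{m_a}\mu\Big)=(2\pi e\mu)^{-q/2}e^{o(n)} .
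\]
Since $\rho$ is a probability distribution, at most $e^{qh+o(n)}$ vectors $\Delta$ satisfy (T3). So, given $m^{\leftarrow}$ and $m^{\downarrow}$, there are at most $e^{2qh+o(n)}$ possibilities for $m^{\rightarrow}$ and $m^{\uparrow}$. The number of decks is therefore at most
\[
q^{4N}(2\pi e\mu)^{-q}e^{2qh+o(n)}/N! .
\]
Dividing by the number $q^{2n(n+1)}$ of puzzles gives the claim.
\end{proof}

\section{Switching}\label{sec:switch}

Let $\mathcal P$ be the set of pairs $(\sigma,f)$ in Proposition~\ref{prop:crit}(b). We must show that
\begin{equation}\label{eq:goal}
|\mathcal P|\le N!\,q^{4n}(2\pi e\mu)^qe^{-2qh+o(n)}.
\end{equation}
In this section we show that all admissible colorings of the boundary contribute about equally. This lets us pass to colorings for which the paths of $G(f)$ can be joined up into cycles. The cycles are counted in the next section. Set
\[
\theta=\log^{-5}n,\quad \lambda=1+\log^{-3}n,\quad w=\lceil\log^{18}n\rceil,\quad L=w^4,\quad J=\theta^3\mu,\quad \kappa=\delta/100 .
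\]
A component is \emph{short} if its length is at most $L$, and \emph{long} otherwise. We write $H_k=\sum_{t\le k}1/t$.

Given $W\subset[q]$, we call an edge, link or component \emph{wild} if its color is in $W$. A \emph{class} consists of a non-wild color and an orientation, horizontal or vertical. A \emph{switch} is a non-wild main link at a location whose other three links are wild.

\begin{lemma}\label{lem:wild}
For each $(\sigma,f)\in\mathcal P$ there is a set $W$ with $|W|\le2\theta q$ such that:
\begin{enumerate}[(W1)]
\item at most $8\theta Z$ cycles and at most $32\theta n$ paths are wild;
\item at least $n^{1.9}$ locations have four wild links;
\item any $w$ consecutive main links of a non-wild component include a switch;
\item the number of switches in each class is within $2n^{2/3}$ of $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each color in $W$ independently with probability $\theta$. With high probability $|W|\le2\theta q$. By Markov's inequality, (W1) fails with probability at most $1/4$.

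The count in (W2) has mean at least $\theta^4N$, and one color affects it by $O(n)$. So McDiarmid's bounded differences inequality gives (W2) with high probability.

For (W4), condition on the color of the class being non-wild. By (T1) and (T2), the count has mean $J+O(\sqrt n\log n)$, and any other color affects it by at most $\log n$. The same inequality applies, and we take a union bound over the classes.

For (W3), consider $w$ consecutive main links. By (T1), we can greedily select $w/(4\log n)$ of their pieces that have no repeated color and whose triples of remaining colors are disjoint. The probability that none of these triples is entirely wild is at most $\exp(-\theta^3w/(4\log n))=n^{-\omega(1)}$. There are at most $2N$ such runs of links.
\end{proof}

There are $e^{o(n)}$ sets $W$ of this size. We therefore fix $W$, and count only the pairs that satisfy (W1)--(W4).

\begin{definition}
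A \emph{scheme} is an assembly $f$ together with a label in $([q]\setminus W)\cup\{*\}$ for each component of $G(f)$. The label $*$ plays the role of the wild colors. A non-wild component without switches is \emph{intact}. Deleting the switches cuts the other non-wild components into \emph{segments}, and a segment containing a boundary edge is a \emph{stub}. The \emph{skeleton} of a scheme records:
\begin{itemize}
\item which old and new edges are wild;
\item the restriction of $f$ to the locations without a switch;
\item the labels of the intact cycles, and of the segments other than stubs.
\end{itemize}
\end{definition}

A pair $(\sigma,f)$ gives a scheme when all wild colors are replaced by $*$. The skeleton determines the segments and the intact components. Let $z$ be the number of intact cycles and $y$ the number of intact paths.

To rebuild a scheme from its skeleton, we first label the stubs and the intact paths. We then match the pieces that carry switches to the locations that carry switches, class by class. Any such matching is allowed, since the other three edges of these pieces and locations are all labeled $*$. A matching exists if each class $a$ has equally many stubs containing a source and stubs containing a sink, say $k_a$ of each. The number of matchings is then
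\begin{equation}\label{eq:match}
\prod_a(J_a+k_a)!,
\end{equation}
where $J_a$ is the number of other segments in class $a$.

For each orientation, pair the sinks lying in stubs with the sources lying in stubs. We use a fixed rule that depends only on these two sets. Add a \emph{virtual link} from each of these sinks to its partner, and call the resulting graph $G^+$. Virtual links do not count towards length. Every non-wild component of $G^+$ is a cycle or an intact path.

\begin{definition}
A scheme is \emph{closed} if each virtual link joins two edges with the same label, and the following hold.
\begin{enumerate}[(C1)]
\item At most $32\theta n$ paths are wild, and at least $n^{1.9}$ locations have four wild links. Each segment and each intact component has fewer than $w$ main links.
\item Every virtual link lies on a long cycle of $G^+$. Each class has at most $\log^2n$ long cycles in $G^+$. There are at most $2n^{2-\delta}$ non-wild short cycles.
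\item The numbers $m_a$ of main links in the classes satisfy $m_a\le2\mu$ and $\sum_a(m_a-\mu)^2/(2\mu)\le q+n^{4/5}$. For each class, at most $w^2$ locations carry two of its links.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:closed}
The sum of $\lambda^z(n^\kappa/q)^y$ over all closed schemes is at most $N!\,(2\pi e\mu)^qe^{o(n)}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:crit}(b), assuming Lemma \ref{lem:closed}]
Fix a skeleton that arises from one of our pairs. We compare the number of pairs with this skeleton to the number of closed schemes with this skeleton.

For our pairs, $k_a\le2\log n$ by (T3), applied to $\sigma$ and to $\sigma_f$. Hence $J_a=(1+o(1))J$ by (W4). The number $K=\sum_ak_a\le4n$ depends only on the skeleton. So for every labeling with all $k_a\le2\log n$, the product \eqref{eq:match} equals
\[
e^{o(n)}\mathcal J,\qquad\text{where }\ \mathcal J=J^K\prod_aJ_a! .
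\]
A uniformly random matching induces, in each class, a uniformly random permutation of the switches, once the stubs have been joined in pairs within that class.

\emph{Boundary colorings.} We first bound the number of ways in which $\sigma$ and $\sigma_f$ can color the $8n$ old and new boundary edges. The two ends of each intact path have the same color, which leaves $q^{8n-y}$ colorings. In addition, the old and new imbalances must agree and must satisfy (T3).

Color the old boundary edges and the intact paths first. In each orientation there remain $n_1,n_2\ge n-2y$ new boundary edges on the two sides. They must have a prescribed imbalance $\tilde\Delta$, with $\|\tilde\Delta-\Delta\|_1\le2y$. Their color counts are distributed as independent Poisson variables of mean $\sqrt e$, conditioned on having totals $n_1$ and $n_2$. Since $q\sqrt e=n+o(n)$, the conditioning event has probability at least $e^{-4y-o(n)}$. By \eqref{eq:rho} and (T3), the proportion of colorings with imbalance $\tilde\Delta$ is therefore at most
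\[
e^{4y+o(n)}\prod_a\rho(\tilde\Delta_a)\le(C\log n)^{2y}e^{-qh+o(n)}.
\]
Taking both orientations into account, there are at most $q^{8n-y}n^{\kappa y}e^{-2qh+o(n)}$ boundary colorings.

\emph{Pairs.} Given the boundary coloring and the matching, it remains to color the wild cycles. Let $z'$ be the number of cycles through switches. By (W1), the number of ways is at most $q^{16\theta(z+z')}\le\lambda^{z+z'}$. For a uniform permutation of $k\le N$ elements,
\[
\E\lambda^{\#\text{cycles}}=\prod_{i\le k}\Big(1+\frac{\lambda-1}i\Big)=1+o(1).
\]
So the average of $\lambda^{z'}$ over the matchings is $e^{o(n)}$. The number of pairs with our skeleton is thus at most
\begin{equation}\label{eq:pairs}
\lambda^z(n^\kappa/q)^y\,q^{8n}e^{-2qh+o(n)}\,\mathcal J .
\end{equation}

\emph{Closed schemes.} Give a non-wild label to each intact path and to each virtual link, and give each stub the label of its virtual link. By (W1) there are $q^{4n}e^{o(n)}$ ways to do this, and in most of them no label is used more than $\log n$ times. Fix such a labeling.

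Property (C1) is inherited from the skeleton. Each class has gained or lost only $O(w\log n)$ links compared with the original pair, so (C3) follows from (T1) and (T2).

Now choose the matching at random. In a uniform permutation of $k$ elements, the cycle through a given element has size at most $L$ with probability at most $L/k$, and the expected number of cycles is $H_k$. So in each class, independently and with probability $1-o(1)$, all virtual links lie on long cycles and at most $\log^2n$ cycles contain switches. When this happens in all classes, (C2) holds. Hence there are at least $q^{4n}e^{-o(n)}\mathcal J$ closed schemes with our skeleton.

Comparing this with \eqref{eq:pairs} and summing over skeletons gives
\[
|\mathcal P|\le q^{4n}e^{-2qh+o(n)}\sum_{\text{closed schemes}}\lambda^z(n^\kappa/q)^y .
\]
Lemma~\ref{lem:closed} now yields \eqref{eq:goal}.
\end{proof}

\section{Cycle Analysis}\label{sec:cycle}

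In this section we prove Lemma~\ref{lem:closed} by revealing the components of a uniformly random assembly. A \emph{partial assembly} $g$ is an injection from a set of $|g|$ locations to the pieces. It defines links at those locations. A random assembly extends $g$ with probability $P_g=(N-|g|)!/N!$.

We first show that overlaps between short components are negligible. A \emph{cluster} consists of a partial assembly $g$ and a set $\cN$ of at most $3n^{2-\delta}$ short components formed by its links. These must be cycles, or paths from a source to a sink. We require that $g$ is defined exactly at the locations visited by $\cN$, and that each member of $\cN$ visits a location carrying at least two links of $\cN$.

\begin{lemma}\label{lem:cluster}
The sum over all clusters of $(2n/3)^{\#\{\text{cycles in }\cN\}}\,n^{\kappa\,\#\{\text{paths in }\cN\}}\,P_g$ is $e^{o(n)}$.
\end{lemma}

\begin{proof}
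The empty cluster contributes $1$. For any other cluster, let $M$ be the set of locations carrying at least two links of $\cN$, and let $p=|M|$. An \emph{inner bond} is a bond with both locations in $M$, whether or not it belongs to $\cN$. The inner bonds divide $M$ into $F$ blocks. The remaining links at $M$ are \emph{outer}. Their number $\Pi$ is the total perimeter of the blocks, and $\Pi\le n^{2-\delta/2}$. There are $2p-\Pi/2$ inner bonds.

Put $X=\Pi-4F$. At most $X/2$ blocks have more than one location. Call an outer link \emph{active} if it belongs to $\cN$, and let $A$ be the number of active links. Every block with a single location has at least two of them, so
\begin{equation}\label{eq:active}
A\ge2F-X .
\end{equation}

A maximal run of links outside $M$ in a member of $\cN$ is an \emph{excursion} if it joins two active links. It is a \emph{tail} if it joins an active link to a source or a sink. Let there be $K$ excursions and $K'$ tails, so that $K+K'\le2\Pi$. Let $Z_2$ be the number of cycles of $\cN$ containing excursions. Let $Z_1$ be the number of cycles of $\cN$, other than bonds, lying entirely in $M$. Then $Z_1\le A/4$.

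Consider the connected components, in the grid, of $M$ and of $g(M)$. Let $c'$ of them contain a boundary vertex, and let $c$ of them not. Suppose that a component of the second kind is left by $u$ edges whose outer links are inactive, and by $i$ edges whose outer links are active. If it has at least three vertices, then $u+i\ge8$. If it has one or two, then $i\ge2$ by the definition of $M$. In both cases $u/8+i/2\ge1$. Each edge counted by $i$ is an end of an excursion or a tail. Summing over the components gives the isoperimetric bound
\begin{equation}\label{eq:iso}
c\le(\Pi-A)/4+K+K'/2 .
\end{equation}

We now fix all the parameters and count in three steps.

\emph{The sets.} We specify $M$ and $g(M)$, with their blocks, as follows. Choose a root in each component, on the boundary when possible. Then search the component, recording which of the $4p$ half-edges are outer and, for each of these, whether it leads to another vertex of the set. Also record which outer links are active. By \eqref{eq:binom} we have $\binom{4p}\Pi\le C^\Pi1.1^p$, and the number of choices is at most
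\[
C^\Pi\,1.21^p\,(N/\Pi)^c(n/\Pi)^{c'}.
\]

\emph{The map on $M$.} Order $M$ row by row from the bottom left, and call the first location of a block its leader. Let $D$ be the number of leaders at which a cycle lying in $M$ is closed. By Lemma~\ref{lem:close}, there are at most $3^FF^{F-D}$ choices for $g|_M$. There are $\Pi/2$ outer main links, and $2F$ of them are at leaders, so
\begin{equation}\label{eq:Z1}
Z_1\le2D+X/2 .
\end{equation}
Summing over which inner bonds belong to $\cN$, and multiplying by $P_{g|_M}$, gives a factor of at most
\[
(1+2n/3)^{2p-\Pi/2}(N-p)^{-p}\le C^\Pi2^{-p}n^{-\Pi/2}.
\]

\emph{The runs.} Given the data so far, a random extension of $g|_M$ determines the cluster. We reveal the runs one at a time, each starting from an active link. A run has at most $2L+1$ links, and no location outside $M$ is used twice. So each of its links is found by a fresh uniform choice among at least $N/2$ pieces or locations.

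A run therefore ends at an active link with probability at most $CL\Pi/N$, and at a boundary edge with probability at most $CL/n$. The last excursion to be revealed in a cycle must end at one particular link, which has probability at most $CL/N$. There are at most $3^{2\Pi}$ ways to say which of these three cases applies to each run.

Write $\Pi=n^s$. There are at most $\Pi$ paths in $\cN$. Multiplying the factors above, the contribution of the given parameters is at most $0.61^p(CL^2n^\kappa)^\Pi n^{\phi(s)}$, where
\[
\phi(s)=(2-s)(c-K)+(1-s)c'-K'+s(F-D-Z_2)+Z_1+Z_2-\Pi/2 .
\]
The function $\phi$ is affine in $s$, and its coefficients are $O(\Pi)$. By \eqref{eq:Z1}, $\phi(2)\le0$. By \eqref{eq:iso},
\[
-\phi(1)\ge X/4+D+(A/4-Z_1).
\]
On the other hand, \eqref{eq:active} and \eqref{eq:Z1} give
\[
\Pi\le2A+3X\le8(A/4-Z_1)+16D+7X .
\]
Hence $\phi(1)\le-\Pi/28$. It follows that $\phi(s)\le-\delta\Pi/56$ for $1-\eta\le s\le2-\delta/2$, where $\eta>0$ is an absolute constant.

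The sum over $p$ converges, and the other parameters have at most $C^\Pi$ values for each $\Pi$. Since $\kappa<\delta/56$, the clusters with $\Pi\ge n^{1-\eta}$ contribute $o(1)$. The others contribute at most $n^{Cn^{1-\eta}}=e^{o(n)}$.
\end{proof}

In a uniformly random permutation, the expected number of cycles of length $t$ is $1/t$. The next lemma gives a substitute that remains valid after most of the assembly has been revealed.

Fix a partial assembly $g$ and a set of virtual links. Let $\Gamma$ be a cycle of length $\ell$ in an extension of $g$. Call a main link of $\Gamma$ \emph{fresh} if $g$ is undefined at its location. Its \emph{gap} is the number of steps back, counted in main links, to the previous fresh one. If $\Gamma$ has a fresh link, then the gaps sum to $\ell$. A \emph{mark} is a fresh link at a location that $\Gamma$ visits only once. For $t\ge1$ put
\[
u_g(\Gamma,t)=\frac1\ell\,\#\{\text{marks with }\ell-\text{gap}<t\le\ell\}.
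\]
Let $g\cup\Gamma$ denote $g$ extended to the locations of $\Gamma$.

\begin{lemma}\label{lem:explore}
Suppose that $N-|g|\ge n^{1.9}$. For each $t\ge1$,
\[
\sum_\Gamma u_g(\Gamma,t)\,P_{g\cup\Gamma}/P_g\le\lambda/t .
\]
The sum is over all possible cycles of a given orientation that visit at most $n\log n$ locations.
\end{lemma}
\begin{proof}
The sum is an expectation over a random extension $f$ of $g$. Take the horizontal case, and fix one of the $j=N-|g|$ locations $x$ at which $g$ is undefined. Walk forward from the new edge $\leftarrow\!(x)$, revealing values of $f$ as needed. Each main link is entered from its old edge, so we learn its piece before its location. Let $v_1,v_2,\dots$ be these pieces. Stop at the first $i\ge t$ for which $v_i$ is not used by $g$, before revealing its location.

Suppose that the main link at $x$ is a mark counted in $u_g(\Gamma,t)$. Then the walk stops at $i=\ell$, after revealing at most $n\log n$ values, none of them at $x$, and $f(x)=v_i$. Given the walk, this last equality has probability at most $1/(j-n\log n)\le\lambda/j$. We sum over $x$ and use $1/\ell\le1/t$.
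\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closed}]
There are $e^{o(n)}$ choices for the set of wild boundary edges, and we fix one. Let $\mathcal S$ consist of the non-wild short cycles and the intact paths. Let $\cN$ consist of the members of $\mathcal S$ that visit a location carrying at least two links of $\mathcal S$. Then $\cN$ forms a cluster. The other members of $\mathcal S$ are \emph{isolated}: they visit each of their locations once, and share none with another member.

We list the non-wild components of $G^+$, with their labels, in four stages:
\begin{enumerate}
\item the cluster;
\item the isolated paths;
\item the isolated cycles;
\item the long cycles, one class after another.
\end{enumerate}
The virtual links are known after the second stage. If $g$ is the partial assembly defined by the complete list, then at most $N!\,P_g$ schemes have this list. We write $P_g$ as the product of the successive ratios. For each stage we bound the weighted sum of its ratios, uniformly in the earlier stages. By (C1), at least $n^{1.9}$ locations remain unrevealed throughout. By (C3), every cycle visits at most $n\log n$ locations.

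Intact cycles are short. So, after summing over its label, each short cycle has weight at most $\lambda q\le2n/3$, and each intact path has weight at most $n^\kappa$. The first stage contributes $e^{o(n)}$ by Lemma~\ref{lem:cluster}.

As for tails in that lemma, the path from a given source is short and avoids the revealed locations, visiting none twice, with probability at most $CL/n$. So the second stage contributes at most $(1+CLn^{\kappa-1})^{4n}=e^{o(n)}$.

An isolated cycle of length $\ell$ has $u_g(\Gamma,\ell)=1$, and $r$ such cycles can be listed in $r!$ orders. By Lemma~\ref{lem:explore}, the third stage contributes at most
\[
\sum_r\frac{(2q\lambda^2H_L)^r}{r!}=e^{2qH_L+o(n)}.
\]

For the last stage, let $\psi(m)=\exp(-(m-\mu)^2/(2\mu))$. By (C3) we have $1\le e^{q+o(n)}\prod_a\psi(m_a)$, and we insert this factor. Consider one class $a$, and let $k$ be its number of main links revealed in the first three stages. Let $\Gamma$ be one of its long cycles, of length $\ell$.

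The location of a switch of $\Gamma$ lies on no other non-wild component, so that switch is fresh when $\Gamma$ is listed. By (C1), all gaps in $\Gamma$ are then at most $2w$. Thus $u_g(\Gamma,t)=0$ unless $\ell-2w<t\le\ell$. By (C3),
\[
\sum_tu_g(\Gamma,t)\ge1-2w^3/L\ge1/\lambda .
\]
We insert the factor $\lambda\sum_tu_g(\Gamma,t)\ge1$ for each of the $r\le\log^2n$ long cycles of the class, and we sum over their $r!$ orders. Put $L'=L-2w$ and $\psi_1(m)=\max\{\psi(m+i):0\le i\le2w\log^2n\}$. By Lemma~\ref{lem:explore}, the class contributes at most
\begin{equation}\label{eq:class}
\sum_{r\le\log^2n}\frac{\lambda^{2r}}{r!}\sum_{t_1,\dots,t_r>L'}\frac{\psi_1(k+t_1+\dots+t_r)}{t_1\cdots t_r}\le(1+o(1))\sum_{m\ge0}\nu(m)\psi_1(k+m),
\end{equation}
where $\sum_m\nu(m)x^m=\exp(\sum_{t>L'}x^t/t)$.

Define $\nu_0$ in the same way, using the terms with $t\le L'$. The two series multiply to $1/(1-x)$, so the convolution $\nu*\nu_0$ is identically $1$. The measure $\nu_0$ has total mass $e^{H_{L'}}=(1-o(1))e^{H_L}$, and after normalization it has mean $L'$. By Markov's inequality, all but a proportion $o(1)$ of its mass lies in $[0,L\log n]$. Let $\psi_2(m)=\max\{\psi(m+i):|i|\le L\log^2n\}$. Then
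\begin{align*}
(1-o(1))e^{H_L}\sum_m\nu(m)\psi_1(k+m)&\le\sum_{m,m'}\nu(m)\nu_0(m')\psi_2(k+m+m')\\
&\le\sum_{m\in\mathbb Z}\psi_2(m)=(1+o(1))\sqrt{2\pi\mu}.
\end{align*}
So \eqref{eq:class} is at most $(1+o(1))e^{-H_L}\sqrt{2\pi\mu}$, whatever the value of $k$. This bound exceeds $1$, and there are at most $2q$ classes. Combining the four stages, the total is at most
\[
N!\,e^{2qH_L+o(n)}\,e^q\big(e^{-H_L}\sqrt{2\pi\mu}\big)^{2q}=N!\,(2\pi e\mu)^qe^{o(n)}.\qedhere
\]
\end{proof}

\section{Variants}\label{sec:var}

We now consider the model of \cite[Section 6]{BFM} and \cite{Mar}. Fix an involution $\iota$ of $[q]$. Each side of each piece has a \emph{jig} in $[q]$, and the jig $j$ fits the jig $\iota(j)$. A random puzzle is uniform among the choices of jigs that fit across every interior edge. An assembly gives each piece a location and one of four orientations. Edge assembly is unique if every feasible assembly displays the same jigs as a rotation of the whole original puzzle.

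\begin{theorem}\label{thm:rot}
Let $\iota$ be any involution. If $q\ge2n/\sqrt e+n^{1-\delta}$, then with high probability the edge assembly is unique.
\end{theorem}

Together with Martinsson's lower bound, this shows that the threshold is $2n/\sqrt e+o(n)$, as he conjectured.

\begin{proof}
By \cite{Mar} we may assume that $q\le3n$. A link now joins a new edge at $x$ to the old edge that the piece at $x$ shows in that direction. Links are undirected, and the length of a cycle is its number of new edges. Cycles have an even number of nodes, so each component admits exactly $q$ consistent choices of jigs, and \eqref{eq:feas} still holds. Blocks are moved by rigid motions, and $B=0$ only for the four rotations of the puzzle. Lemma~\ref{lem:reduced} is unchanged, with the exchanged pieces suitably oriented. Define the color of an edge to be the pair $\{j,\iota(j)\}$. Colors are independent, and each has probability at most $2/q$.

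\emph{Many broken edges.} A cycle has at most one link at a generic location. If it is closed there, the argument of Lemma~\ref{lem:close} determines both the piece and its orientation. Section~\ref{sec:many} therefore applies with $4^rr!$ in place of $r!$, and hence with $4N/(eq^2)$ in place of $N/(eq^2)$. This excludes $B>\gamma N$, for any fixed $\gamma>0$.

\emph{Few broken edges.} In Section~\ref{sec:few}, the orientations of the blocks cost a factor $4^F\le C^B$. When $B<n$, the block of the center has four possible placements instead of one. The only new feature is that a cycle closed at a leader $x$ may contain both back edges of $x$. Removing its two links at $x$ leaves two paths. If one of them joins a back edge of $x$ to an old edge, then $f(x)$ is again determined, and we count $x$ in $D$.

Otherwise, one path joins the two back edges and the other joins two edges of the piece $f(x)$. We then call $x$ \emph{exceptional}, and let $T$ be the number of exceptional leaders. Only one cycle is closed at an exceptional leader. It has length at least $3$, since both paths have at least two links.

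By Chebyshev's inequality, with high probability at most $Cn$ pieces have a repeated color. So we may restrict to assemblies in which at most $Cn$ pieces have two edges in the same component. There are then at most $C\min(B,n)$ choices at an exceptional leader.

The right side of \eqref{eq:closings} increases by $T$. Put $\tau=\min(B,n)/\sqrt B=\min(\sqrt B,R)$. Then \eqref{eq:few} is multiplied by $\tau^T$. Since $n/B\le R/\tau$, it becomes at most
\[
C^BR^{-(B-Z'-2c-c')}\tau^{T-c'}.
\]
If $T\le c'$, we conclude as before. If $T>c'$, this is at most $C^BR^{-(B-Z'-2c-T)}$. As $2Z'+T\le B$, the exponent satisfies
\[
B-Z'-2c-T\ge(B-T)/2-2c .
\]

Suppose that $c_6$ of the $c$ contours have exactly six segments, and put $B'=B-6c_6$. Then $2c\le2c_6+2B'/7=B/3-B'/21$. If $B'\ge B/12$, we use $T\le B/3$ to get $(B-T)/2-2c\ge B/252$. If $B'<B/12$, we note that each of the $c_6$ contours surrounds a domino. Hence $T\le F-1\le c_6+B'\le B/4$, and $(B-T)/2-2c\ge B/24$.

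In all cases the expected number of these feasible assemblies with a given $B$ is at most $(C(B/N)^{1/504})^B$. The sum of this over $1\le B\le\gamma N$ is $o(1)$ for small $\gamma$.
\end{proof}

We have not determined the lower-order terms of the threshold when rotations are allowed. In either model, we do not know whether the assembly can be found in polynomial time when $q$ is a constant multiple of $n$.

\begin{thebibliography}{9}
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989), 9--25.
\bibitem{BBN} P. Balister, B. Bollob\'as and B. Narayanan, Reconstructing random jigsaws, arXiv:1707.04730.
\bibitem{BFM} C. Bordenave, U. Feige and E. Mossel, Shotgun assembly of random jigsaw puzzles, \emph{Random Structures Algorithms} 56 (2020), 998--1015; arXiv:1605.03086.
\bibitem{GGJ} J. Gaudio, C. K. Guan and A. Jin, Shotgun assembly of the non-uniform labeled lattice model, arXiv:2611.05532.
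\bibitem{Mar} A. Martinsson, A linear threshold for uniqueness of solutions to random jigsaw puzzles, \emph{Combin. Probab. Comput.} 28 (2019), 287--302.
\bibitem{MR} E. Mossel and N. Ross, Shotgun assembly of labeled graphs, arXiv:1504.07682.
\bibitem{NPS} R. Nenadov, P. Pfister and A. Steger, Unique reconstruction threshold for random jigsaw puzzles, \emph{Chicago J. Theoret. Comput. Sci.} (2017), Article 2.
\end{thebibliography}

\end{document}
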